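\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Crumb Is Enough:\\ A Short Proof of the Dumping Paradox Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

``Who is rich? One who rejoices in his portion.''
\begin{flushright}
\textit{Chapters of Our Fathers 4:1} \qquad\qquad\qquad
\end{flushright}

\begin{abstract}
Arzi, Aumann and Dombb showed that when $n$ players divide a cake into connected pieces without envy, leaving some of it unserved can raise the utilitarian welfare by a factor of $\Theta(\sqrt n)$, and by no more. We give a short proof of this theorem. In our instance, the better division hands every player a piece of the same length and discards a single, arbitrarily short interval. We also shorten the proof of their egalitarian bound.
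\end{abstract}

\section{Introduction}

In \emph{cake cutting}, an interval is shared among players who value its parts differently. We ask that each player receive one connected piece, and that the division be \emph{envy-free}: everyone likes her own piece at least as much as any other.

Picture ten children and a cake that is ten inches and a crumb long. Eight of the children care only about size. Carol wants only the second inch, and Dan only the fourth. If we brush the crumb away, each child can have one inch, and nobody complains.

Now suppose that the crumb must be served too. Some piece is then longer than an inch, so each of the eight insists on more than an inch, and none of them fits between Carol and Dan. If Carol and Dan are both to keep their favorite inches, they must therefore cover three inches between them. But then one of them has at least an inch and a half, the eight demand the same, and the cake is too short. So one of the two has to give way.

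Arzi, Aumann and Dombb~\cite{AAD11} discovered that discarding cake can improve envy-free divisions, named this the \emph{dumping paradox}, and determined its order of magnitude. The example above contains the whole mechanism needed to reprove their main theorem. We show:
\begin{itemize}
\item For utilitarian welfare, the paradox can exceed $\sqrt n/8$ for every $n\ge 64$, and it never exceeds $\sqrt n/2+2$. The lower bound discards one arbitrarily short interval. The construction of~\cite{AAD11} discards $\Theta(n)$ intervals and, with its best parameters, gives about $\sqrt n/8.49$.

\item For egalitarian welfare, the paradox can be arbitrarily close to $n/3$ for every $n\ge4$, and it never exceeds $n/2$. The construction of~\cite{AAD11} gives this lower bound for $n\equiv1\pmod 3$.
\end{itemize}
The only outside result we use is that envy-free connected divisions exist.

\paragraph{Related work.}
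Connected envy-free divisions were shown to exist by Stromquist~\cite{Str80}. The welfare lost to envy-freeness was quantified by Caragiannis et al.~\cite{CKKK09}, and for connected pieces by Aumann and Dombb~\cite{AD10}. The upper bounds of~\cite{AAD11} are quoted from~\cite{AD10}, where the utilitarian bound has the slightly sharper form $\sqrt n/2+1-o(1)$. These bounds are not ours, and neither is the idea of counting cuts by which we reprove the utilitarian one. Related bounds appear in~\cite{Suk17,Seg18,ABKR19}. Discarding cake has also been used to speed up protocols~\cite{SHA15}.

Our constructions owe much to~\cite{AAD11}. (We compare with the arXiv text, and have not consulted the journal version~\cite{AAD16}.) From their utilitarian instance we keep the ``chosen'' and ``common'' players, the players who block a chosen player unless compensated elsewhere, and the idea of an awkward gap between two compensations. Trimming the end of the cake to appease a player who cares only about size appears in their opening example and in their Pareto construction. The new step is to let the common players themselves police all the gaps, by length alone. This removes their ``Type B'' players, the seven-interval compensation gadget with its tuned values, and the two side conditions under which that gadget is analyzed. Our egalitarian instance is a streamlined form of theirs.

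\section{Definitions and Preliminaries}

The cake is an interval, whose length we may choose freely by rescaling. Each player $i\in[n]$ has a nonatomic probability measure on it. A \emph{division} $x$ assigns disjoint intervals to the players, with endpoints ignored throughout. It is \emph{complete} if these cover the cake, and \emph{partial} otherwise. Writing $u_i(x,j)$ for the value to $i$ of the piece of $j$, we call $x$ \emph{envy-free} if $u_i(x,i)\ge u_i(x,j)$ for all $i,j$. Its utilitarian welfare is $u(x)=\sum_i u_i(x,i)$, and its egalitarian welfare is $eg(x)=\min_i u_i(x,i)$.

\begin{definition}[\cite{AAD11}]
Let $\alpha>1$. An instance has an \emph{$\alpha$-dumping paradox} for a welfare function $w$ if some envy-free partial division $y$ satisfies $w(y)\ge\alpha\, w(x)$ for all envy-free complete divisions $x$.
\end{definition}

Every instance has an envy-free complete division~\cite{Str80}. In any such division each player gets value at least $1/n$, since hers is the best of $n$ pieces whose values sum to $1$. In our constructions, the value that a player assigns to a named interval is spread uniformly over it, and she has no value beyond what is listed.

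We dispose of the upper bounds first.

\begin{proposition}[cf.~\cite{AD10}]\label{pro:upper}
With $n\ge2$ players, the dumping paradox is at most $\sqrt n/2+2$ for utilitarian welfare, and at most $n/2$ for egalitarian welfare.
\end{proposition}

\begin{proof}
Let $x$ be envy-free and complete, and let $y$ be any division. Write $u_i(x,i)=\frac1n+d_i$, so that $d_i\ge0$ and $\sum_i d_i=u(x)-1$. Let $b_i$ count the cuts of $x$ in the interior of $i$'s piece in $y$, so that $\sum_i b_i<n$. That piece is covered by $b_i+1$ pieces of $x$, none of which $i$ prefers to her own. Since $\min\{1,z\}\le\sqrt z$,
\[
u_i(y,i)\le\min\bigl\{1,\ (b_i+1)\,u_i(x,i)\bigr\}\le u_i(x,i)+\frac{b_i}{n}+\sqrt{b_id_i}\;.
\]
Summing, and using Cauchy--Schwarz and $1\le u(x)$, we get
\[
u(y)\le u(x)+1+\sqrt{n\,(u(x)-1)}\le\Bigl(2+\frac{\sqrt n}{2}\Bigr)u(x)\;.
\]

For egalitarian welfare, if $eg(y)\le\frac12$ then $eg(y)\le\frac n2\, eg(x)$. Otherwise, attach each unallocated interval of $y$ to an adjacent piece. Everyone still has more than $\frac12$, so this complete division is envy-free, and $y$ does not improve on it.
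\end{proof}

\section{Utilitarian Welfare}

\begin{theorem}\label{thm:util}
The largest utilitarian dumping paradox with $n$ players is $\Theta(\sqrt n)$. More precisely, it is at most $\sqrt n/2+2$, and for every $n\ge64$ there is an instance in which it exceeds $\sqrt n/8$. This holds even if only one interval, of arbitrarily small value to every player, is discarded.
\end{theorem}

The upper bound is Proposition~\ref{pro:upper}. For the lower bound, we place many ``guards'' in the position of Carol and Dan. A chosen player will be able to take a valuable piece only if two neighboring guards both get their favorite inches.

Let $k=\lfloor\sqrt n/2\rfloor$, so that $k\ge4$ and $n\ge4k^2$. Fix any $0<\epsilon\le1$. The cake is $[0,n+\epsilon]$, viewed as $n$ \emph{cells} of length $1$ followed by a \emph{crumb} of length $\epsilon$. From left to right, it has three parts (see Figure~\ref{fig:util}):
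\begin{itemize}
\item The \emph{home part} has $2k^2$ cells, named $B_1,X_1,B_2,X_2,\dots,B_{k^2},X_{k^2}$.
\item The \emph{prize part} has $k$ cells $P_1,\dots,P_k$, each cut into $2k+1$ equal slices. The even-numbered slices of these cells, from left to right, are named $A_1,\dots,A_{k^2}$.
\item The \emph{plain part} $Z$ is the rest. Its length exceeds $2k^2-k\ge\frac32k^2$.
\end{itemize}
Put $c=1/k^2$. There are three kinds of players:
\begin{itemize}
\item \emph{Chosen player} $i\in[k]$ values each of the $k+1$ odd-numbered slices of $P_i$ at $\frac1{k+1}$.
\item \emph{Guard} $j\in[k^2]$ values $A_j$ at $c$, $B_j$ at $c$, and $Z$ at $1-2c$.
\item The other $m=n-k^2-k$ players are \emph{common}, and value the whole cake uniformly.
\end{itemize}
The bound on the length of $Z$ gives:
\begin{equation}\label{eq:plain}
\text{an interval in $Z$ of length less than $\tfrac32$ is worth less than $c$ to every guard.}
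\end{equation}

\begin{figure}[hbt]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c||c|c|c||c|c|}
\multicolumn{6}{c}{home part}&\multicolumn{3}{c}{prize part}&\multicolumn{2}{c}{plain part $Z$}\\ \hline
$B_1$&$X_1$&$B_2$&$\cdots$&$B_{k^2}$&$X_{k^2}$&$P_1$&$\cdots$&$P_k$&remaining cells&crumb\\ \hline
\end{tabular}

\bigskip
$P_1$ enlarged:\quad
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\star$&$A_1$&$\star$&$A_2$&$\star$&$\cdots$&$A_k$&$\star$\\ \hline
\end{tabular}
\caption{The utilitarian instance. Stars mark the slices valued by the first chosen player.}\label{fig:util}
\end{figure}

\begin{lemma}\label{lem:gap}
In an envy-free complete division, every piece is shorter than $\frac32$, and there is no $j$ for which guard $j$ holds all of $B_j$ and guard $j+1$ holds all of $B_{j+1}$.
\end{lemma}

\begin{proof}
A common player envies any piece longer than hers, so all common players have pieces of the maximum length $L$. Hence $mL\le n+\epsilon\le nL$. The second inequality gives $L>1$. The first gives $L<\frac32$, because $3m-2(n+\epsilon)\ge k^2-3k-2>0$.

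Suppose that guards $j$ and $j+1$ hold $B_j$ and $B_{j+1}$. Their two pieces are too short to cover the three cells $B_j,X_j,B_{j+1}$, so a third piece lies inside $X_j$. Its owner is not common, since $L>1$. But $X_j$ is worthless to all other players, and each of them must get at least $1/n$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every envy-free complete division has utilitarian welfare less than $4$.
\end{lemma}

\begin{proof}
Suppose that a chosen player gets more than $\frac2{k+1}$. Her piece then meets three of her slices, so it contains $A_j$ and $A_{j+1}$ for some $j$. To avoid envy, guard $j$ must collect value $c$ from $B_j\cup Z$. Her piece is shorter than $\frac32$, so it cannot meet both $B_j$ and $Z$, and by~\eqref{eq:plain} it cannot collect $c$ from $Z$. She therefore holds all of $B_j$. Likewise guard $j+1$ holds all of $B_{j+1}$, contrary to Lemma~\ref{lem:gap}. Thus the chosen players get at most $\frac{2k}{k+1}$ in total.

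A guard gains at most $c$ from each of the three parts that her piece meets, again by~\eqref{eq:plain}. Each of the two borders between parts is crossed by at most one piece, so the guards get at most $(k^2+2)c$ in total. The common players share one measure, and get at most $1$ in total. The welfare is therefore at most
\[
\frac{2k}{k+1}+\frac{k^2+2}{k^2}+1=4-\frac2{k+1}+\frac2{k^2}<4\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partial}
Discarding the crumb allows an envy-free division with utilitarian welfare greater than $k+1$.
\end{lemma}

\begin{proof}
Give every player one cell: $P_i$ to chosen player $i$, $B_j$ to guard $j$, and the other $m$ cells to the common players. A chosen player has everything she values. A common player sees $n$ equal pieces. A guard has value $c$, and no cell is worth more than $c$ to her. So nobody is envious. The chosen players contribute $k$, the guards $k^2c=1$, and the common players a positive amount.
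\end{proof}

By Lemmas~\ref{lem:complete} and~\ref{lem:partial}, the paradox is at least $\frac{k+1}4>\frac{\sqrt n}8$. The crumb is worth less than $\epsilon$ to every player. This proves Theorem~\ref{thm:util}.

\section{Egalitarian Welfare}

\begin{theorem}\label{thm:egal}
For every $n\ge4$, the egalitarian dumping paradox with $n$ players can be arbitrarily close to $n/3$, and it is at most $n/2$.
\end{theorem}

The upper bound is again Proposition~\ref{pro:upper}. For the lower bound we use groups of three players, as in~\cite{AAD11}. Making two players in each group identical lets a single argument cover every case.

Write $n=3k+1+r$ with $r\in\{0,1,2\}$, and fix $0<\epsilon<1/n$. The cake has $2n-1$ cells, alternating between $n$ \emph{spots} and $n-1$ \emph{walls}. From left to right, the walls are
\[
A_1,\dots,A_k,\quad B_1,B_1',\dots,B_k,B_k',\quad\text{and $r$ extra walls.}
\]
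Let $X_j$ be the spot between $B_j$ and $B_j'$, and let $O_j$ be the spot just after $B_j'$. The players are as follows:
\begin{itemize}
\item One \emph{chosen player} values every spot at $\frac1n$.
\item For each $j\in[k]$, two \emph{twins} value each of $A_j,B_j,B_j'$ at $\frac13$, and a \emph{keeper} values each of $B_j,B_j',O_j$ at $\frac{1-\epsilon}3$ and $X_j$ at $\epsilon$.
\item Each of the remaining $r$ players values only her own extra wall.
\end{itemize}

\begin{lemma}\label{lem:eg-complete}
In an envy-free complete division, the chosen player gets at most $1/n$.
\end{lemma}

\begin{proof}
Otherwise her piece meets two spots, and so contains a wall. It cannot be an extra wall, as some player would then get nothing. So it is one of $A_j,B_j,B_j'$ for some $j$. Each twin of group $j$ now needs $\frac13$ from the other two of these walls, so the twins hold one whole wall each. In particular, each of $B_j$ and $B_j'$ lies within a piece that does not belong to keeper $j$. The keeper cannot then reach both $X_j$ and $O_j$, and gets at most $\max\{\epsilon,\frac{1-\epsilon}3\}=\frac{1-\epsilon}3$.

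No piece lies inside $X_j$: the chosen player's piece contains a wall, and everyone else values $X_j$ below $1/n$. Hence $X_j$ is covered by the pieces containing $B_j$ and $B_j'$. One of these is worth more than $\frac{1-\epsilon}3$ to the keeper, who is therefore envious.
\end{proof}

\begin{lemma}\label{lem:eg-partial}
Some envy-free partial division has egalitarian welfare $\frac{1-\epsilon}3$.
\end{lemma}

\begin{proof}
Give the chosen player the first $2k+1$ cells, worth $\frac{k+1}n\ge\frac13$ to her. In group $j$, give $B_j$ and $B_j'$ to the twins and $O_j$ to the keeper. Give the extra walls to the players who value them, and discard the rest. The chosen player sees at most one spot in any other piece. Each other player holds one of her best cells, and no piece contains two cells that she values. So nobody is envious, and the keepers are the worst off.
\end{proof}

The two lemmas give a paradox of $(1-\epsilon)n/3$, which proves Theorem~\ref{thm:egal}.

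\section{Discussion and Open Problems}

The utilitarian paradox reaches its full order of magnitude even when almost nothing is wasted. What matters is that a complete division forces the common players to demand slightly more than one cell, which shuts them out of all the gaps at once. As in~\cite{AAD11}, no player in either construction prefers a discarded interval to her own piece. We have not revisited the results of that paper on Pareto dominance or its exact bounds for $n\le4$.

We leave the leading constants undetermined: between $\frac18$ and $\frac12$ for utilitarian welfare, and between $\frac13$ and $\frac12$ for egalitarian welfare. Our egalitarian instance still discards $\Theta(n)$ intervals, and we do not know whether a single crumb can produce a linear gain there as well.

\end{document}
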